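\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\Tr{\mathrm{Tr}\,}
\def\E{\mathbf{E}}

\begin{document}

\title{A short proof of the sine-kernel limit for the characteristic polynomials of 1D band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Hermitian Gaussian $N\times N$ band matrices with the variance profile $J=(-W^2\Delta+1)^{-1}$. T.~Shcherbina proved that, for $W^2=N^{1+\theta}$ with $0<\theta\le1$, the normalized second mixed moment of their characteristic polynomials tends to the sine kernel in the bulk. We give a short, self-contained proof, valid whenever $\sqrt N\ll W\le N$. The Cauchy--Schwarz inequality reduces the problem to moments of fixed order at a single energy. These are computed by comparing blocks of about $W$ steps of a transfer operator with Mehler's kernel.
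\end{abstract}

\section{Introduction}

Let $H_N$ be a Hermitian $N\times N$ matrix whose entries are centered and jointly Gaussian, with
\begin{equation}\label{ban}
\E\{H_{ij}H_{lk}\}=\delta_{ik}\delta_{jl}J_{ij},\qquad J=(-W^2\Delta+1)^{-1}.
\end{equation}
Here $\Delta$ is the Neumann Laplacian on $\{1,\dots,N\}$, that is, $(-\Delta f,f)=\sum_{j=2}^N|f_j-f_{j-1}|^2$. The variances decay exponentially on the scale $|i-j|\sim W$. As $N,W\to\infty$, the limiting density of eigenvalues is
\[
\rho(\lambda)=(2\pi)^{-1}\sqrt{4-\lambda^2},\qquad \lambda\in[-2,2].
\]

Fyodorov and Mirlin \cite{FM} predicted that the local statistics of such matrices change from Poisson to those of the Gaussian Unitary Ensemble (GUE) at $W\sim\sqrt N$. For several band models this picture is now largely established, see \cite{YY,ER,Dr,GR} and the references there. One of the first quantities for which the threshold was proved is the second mixed moment of characteristic polynomials,
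\[
F_2(x_1,x_2)=\E\{\det(x_1-H_N)\det(x_2-H_N)\}.
\]
This is the average of an unbounded function of the whole spectrum, so convergence of the local statistics does not by itself give its asymptotics.

The GUE limit of $F_2$ for $W^2=N^{1+\theta}$, $0<\theta\le1$, is the main theorem of T.~Shcherbina \cite{Sh14}. Her proof expands a complex measure around its Gaussian approximation and controls the expansion by graph estimates and majorants. M.~and T.~Shcherbina later developed a transfer operator method, which treats $F_2$ below the threshold \cite{SS17} and at the threshold \cite{Sh20}. Their survey \cite{SS18} outlines how it also gives the GUE limit. This method uses Hermite bases, Schur complements, and resolvent estimates on the scale $W^{-2}$ for a growing number of spherical harmonics.

The purpose of this paper is to give a simpler proof of the theorem of \cite{Sh14}. Set
\[
x_l=\lambda_0+\frac{\xi_l}{N\rho(\lambda_0)},\quad l=1,2,\qquad
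D_2=F_2^{1/2}(x_1,x_1)\,F_2^{1/2}(x_2,x_2).
\]

\begin{theorem}\label{thm:1}
Let $H_N$ be given by (\ref{ban}), where $W\le N$ and $W^2/N\to\infty$. Then for every $\lambda_0\in(-2,2)$
\[
\lim_{N\to\infty}D_2^{-1}F_2(x_1,x_2)=\frac{\sin\pi(\xi_1-\xi_2)}{\pi(\xi_1-\xi_2)},
\]
uniformly for $\xi_1,\xi_2$ in compact subsets of $\mathbb R$. In particular, this holds for $W^2=N^{1+\theta}$, $0<\theta\le1$.
\end{theorem}

Two observations shorten the proof. First, $F_2$ is a positive definite kernel, so it suffices to find its derivatives of fixed order on the diagonal. Only finitely many spherical harmonics then appear. Second, the transfer operator has a spectral gap of order $W^{-1}$, but its power of order $W$ has a gap of order one. A pointwise inequality shows that this power is close in norm to a Gaussian operator, and the most basic perturbation theory then applies.

Several ingredients come from earlier work. The integral representation, the shift of the contour, and the division of the integral according to the saddle points are those of \cite{Sh14}. The representation extends the GUE duality of Br\'ezin and Hikami \cite{BH}, and our derivation is a version of the diffusion method, see \cite{Gr}. The harmonic approximation of non-self-adjoint transfer operators was developed for such problems by Disertori and Sodin \cite{DS} and in \cite{SS17}, and the use of spherical harmonics follows \cite{SS17}. The reduction to derivatives is the classical method of moments. No result of these papers is assumed. We use only Mehler's formula, the Funk--Hecke formula \cite[Sections 6.1, 9.7]{AAR}, and Riesz projections \cite{Ka}. Unlike \cite{SS17,Sh20}, our argument does not reach $W\lesssim\sqrt N$.

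Section 2 contains the integral representation, and Section 3 explains the plan of the proof. The estimates we need are in Section 4. Theorem \ref{thm:1} is proved in Section 5, and two elementary computations are left to Section 6.

\subsection{Notation}
The energy $\lambda$ varies in a compact interval $\mathcal I\subset(-2,2)$ that contains $\lambda_0$ in its interior, and $N$ is large. Positive constants $C,c$ may change from line to line. They may depend on $\mathcal I$ and on the fixed order $p$ of a moment, but not on $N,W,\lambda$. All error terms are uniform in $\lambda\in\mathcal I$. We also use the following notation.
\begin{itemize}
\item $r=\sqrt{1-\lambda^2/4}=\pi\rho(\lambda)$ and $\gamma_\pm=r^2\pm i\lambda r/2$.
\item $\delta=(N/W^2)^{1/4}$. Thus
\begin{equation}\label{delta}
\delta\to0,\qquad \delta^2W=\sqrt N,\qquad N/W=\delta^2\sqrt N,\qquad \delta\ge N^{-1/4}.
\end{equation}
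\item $g_d$ is the centered Gaussian density on $\mathbb R^d$ with covariance $W^{-2}I$. On paths $(y_1,\dots,y_N)$ in $\mathbb R^d$ we put
\[
dG_d=\prod_{j=2}^Ng_d(y_j-y_{j-1})\prod_{j=1}^Ndy_j .
\]
This is a random walk started from Lebesgue measure. The marginal of each $y_j$ is Lebesgue measure.
\item The space of Hermitian $2\times2$ matrices with the norm $|X|^2=\Tr X^2$ is identified with Euclidean $\mathbb R^4$. The eigenvalues of $X$ are $a\ge b$.
\item $\mathbb S$ is the set of such matrices $U$ with eigenvalues $1,-1$. It is the unit two-dimensional sphere for the product $U\cdot\tilde U=\frac12\Tr U\tilde U$, and $dU$ is its uniform probability measure. The entry $U_{11}=-U_{22}$ is uniformly distributed on $[-1,1]$.
\end{itemize}

\section{Integral representation}

\subsection{Duality}
\begin{lemma}\label{l:dual}
Let $\Lambda=\mathrm{diag}\{z_1,z_2\}$. There is a number $C_{N,W}>0$, independent of $\Lambda$, such that
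\begin{equation}\label{dual}
F_2(z_1,z_2)=C_{N,W}\int\prod_{j=1}^N\det(\Lambda+iX_j)\,e^{-|X_j|^2/2}\,dG_4 .
\end{equation}
\end{lemma}
\begin{proof}
After normalization, $\prod_je^{-|X_j|^2/2}dG_4$ is the centered Gaussian law with
$\E\{(X_j)_{\alpha\beta}(X_k)_{\beta'\alpha'}\}=J_{jk}\delta_{\alpha\alpha'}\delta_{\beta\beta'}$.
Consider $2N\times2N$ matrices $M$ indexed by pairs $j\alpha$, with $j\le N$ and $\alpha\le2$. The two sides of (\ref{dual}) are the averages of $\det(M+Y)$ at $M=I_N\otimes\Lambda$, for $Y=-H_N\otimes I_2$ and for $Y=i\bigoplus_jX_j$.

For a centered Gaussian $Y$, this average is $e^{\mathcal D}\det M$, where $\mathcal D=\frac12\sum\E\{Y_{ab}Y_{a'b'}\}\partial_{ab}\partial_{a'b'}$ and $\partial_{ab}=\partial/\partial M_{ab}$. The two operators are
\[
\mathcal D_1=\frac12\sum_{j,k,\alpha,\beta}J_{jk}\,\partial_{j\alpha,k\alpha}\partial_{k\beta,j\beta},\qquad
\mathcal D_2=-\frac12\sum_{j,k,\alpha,\beta}J_{jk}\,\partial_{j\alpha,j\beta}\partial_{k\beta,k\alpha}.
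\]
Antisymmetry in the columns gives $\partial_{ab}\partial_{a'b'}\det=-\partial_{ab'}\partial_{a'b}\det$, so $(\mathcal D_1-\mathcal D_2)\det=0$. The operators commute, and hence $e^{\mathcal D_1}\det=e^{\mathcal D_2}\det$.
\end{proof}

\subsection{Formula for the mixed moment}
Put
\begin{equation}\label{w}
\omega(x)=(\lambda/2+ix)\,e^{(r^2-x^2)/2-i\lambda x/2},\qquad w(X)=\omega(a)\omega(b).
\end{equation}
For a function $A$ of $X_1,\dots,X_N$ define
\[
\Sigma[A]=\int A\prod_{j=1}^Nw(X_j)\,dG_4,\qquad \langle A\rangle=\Sigma[A]/\Sigma[1].
\]
It is convenient to work with the real random function
\[
q(x)=e^{-Nx^2/4}\det(x-H_N),\qquad x\in\mathbb R.
\]
For a real random variable $\eta$ we write $\|\eta\|=(\E\eta^2)^{1/2}$. Note that $\|q(x)\|>0$.

\begin{lemma}\label{l:repr}
We have $\Sigma[1]>0$. With $\overline X=N^{-1}\sum_jX_j$ and $s_1,s_2\in\mathbb R$,
\begin{equation}\label{repr}
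\frac{\E\{q(\lambda+s_1/N)\,q(\lambda+s_2/N)\}}{\|q(\lambda)\|^2}
=e^{(s_1^2+s_2^2)/4N}\big\langle e^{-is_1\overline X_{11}-is_2\overline X_{22}}\big\rangle .
\end{equation}
\end{lemma}
\begin{proof}
Take $z_l=\lambda+s_l/N$ in (\ref{dual}). The integrand is a polynomial times a nondegenerate Gaussian, so we may shift all $X_j$ to $X_j+iB$, where $B=\Lambda-\lambda I/2$. The differences $X_j-X_{j-1}$ do not change, and we get
\[
F_2(z_1,z_2)=C_{N,W}\,e^{-Nr^2+N\Tr B^2/2}\,\Sigma\big[e^{-is_1\overline X_{11}-is_2\overline X_{22}}\big].
\]
It remains to note that $\frac N2\Tr B^2-\frac N4(z_1^2+z_2^2)=-\frac N4\lambda^2+\frac{1}{4N}(s_1^2+s_2^2)$, and to divide by the same formula at $s_1=s_2=0$.
\end{proof}

\section{Outline of the proof of Theorem \ref{thm:1}}

We will show that, as far as moments of fixed order are concerned, all the $X_j$ behave like one matrix distributed uniformly on $r\mathbb S$.

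\begin{proposition}\label{p:mom}
Fix $p\ge0$ and let $A=\prod_{i=1}^p(X_{j_i})_{\alpha_i\alpha_i}$. Then, uniformly in the indices $j_i,\alpha_i$,
\[
\langle A\rangle=\int_{\mathbb S}A(rU,\dots,rU)\,dU+O(\delta).
\]
\end{proposition}

By (\ref{repr}), this gives the derivatives of $\E\{q(x)q(y)\}$ on the diagonal. The theorem then follows from Taylor's formula, whose remainder is bounded by the Cauchy--Schwarz inequality (Section 5.4).

The function $|w|$ is maximal on the sphere $r\mathbb S$ and at the two points $\pm rI$. Paths that do not stay near one of these three sets contribute $O(e^{-c\sqrt N})$ by Lemma \ref{l:loc}. Near them we cannot simply take absolute values, since the phase of $w$ can reduce the integral by a factor $e^{-cN/W}$. Lemma \ref{l:main} deals with this. It shows that the normalized complex measure near a saddle point integrates a product of local observables as a probability measure would, up to a constant for each factor. On the sphere, each step of the angular variable differs from the identity by $O(W^{-2})$. By Lemma \ref{l:main} these errors add up to $O(N/W^2)$. The same lemma shows that $\pm rI$ are negligible.

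\section{Preliminary results}

\subsection{The saddle points}
\begin{lemma}\label{l:saddle}
For real $x$ we have $|\omega(x)|\le e^{-r^2(|x|-r)^2/8}$. Moreover, $|\omega(\pm r)|=\omega(r)\omega(-r)=1$, and for small $y$
\[
\omega(\pm r+y)=\omega(\pm r)\exp\{-\gamma_\pm y^2+O(|y|^3)\}.
\]
\end{lemma}
The proof is in Section 6. The next lemma confines the paths to a neighborhood of the saddle points.

\begin{lemma}\label{l:loc}
Let $\varrho\ge0$ be a $1$-Lipschitz function on $\mathbb R^d$ with $\varrho(y)\ge|y|-2$. Call a path regular if $\varrho(y_j)\le\delta$ and $|y_j-y_{j-1}|\le\delta$ for all $j$. Then for every fixed $\alpha>0$
\[
\int_{\text{not regular}}\ \prod_{j=1}^Ne^{-\alpha\varrho(y_j)^2}\,dG_d\le Ce^{-c\sqrt N}.
\]
\end{lemma}
\begin{proof}
Since $\int e^{-\alpha\varrho(y_1)^2}dy_1\le C$, we may fix $y_1$ and bound the expectation of the other $N-1$ factors. Consider the event that $|y_j-y_k|>\delta/2$ for some $j,k$ with $|j-k|\le W$. The coordinates of such a difference have variance at most $W^{-1}$, so the event has probability at most $CN^2e^{-c\delta^2W}$.

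Outside this event, a path that is not regular has $\varrho(y_j)>\delta$ for some $j$. Then $\varrho(y_k)>\delta/2$ whenever $|k-j|\le W$. Because $W\le N$, this applies to at least $W-1$ indices $k\ge2$, and the product is at most $e^{-\alpha\delta^2(W-1)/4}$. Now use $\delta^2W=\sqrt N$.
\end{proof}

\subsection{The complex measure near a saddle point}
Let $Q(y)=\sum_{i=1}^d\gamma_i(y^{(i)})^2$, where each $\gamma_i$ is $\gamma_+$ or $\gamma_-$. Let $V:\mathbb R^d\to\mathbb C$ be measurable, with
\begin{equation}\label{V}
|V(y)-Q(y)|\le C\delta|y|^2\qquad\text{for all }y\in\mathbb R^d .
\end{equation}
In particular, $\Re V(y)\ge c|y|^2$. Define
\[
d\nu_V=\prod_{j=1}^Ne^{-V(y_j)}\,dG_d,\qquad Z_V=\int d\nu_V,\qquad
\mathcal E_Q=\sum_{i=1}^d\Re\sqrt{\gamma_i/2}.
\]
Let $K_V$ be the operator on $L^\infty(\mathbb R^d)$ with the kernel $e^{-V(y)}g_d(y-\tilde y)$. Then $\|K_V\|\le1$ and $Z_V=\int K_V^N1\,dy$. The case $V=Q$ is an explicit Gaussian computation, which is done in Section 6.

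\begin{lemma}\label{l:gauss}
There are a number $\mu_Q$ with $|\mu_Q|=e^{-(\mathcal E_Q+o(1))/W}$ and a rank one projection $P_Q$ with $\|P_Q\|\le C$ such that
\[
\|\mu_Q^{-k}K_Q^k-P_Q\|\le Ce^{-ck/W}\quad(k\ge0),\qquad |Z_Q|\ge cW^{-d/2}|\mu_Q|^N .
\]
\end{lemma}

The following lemma is the main estimate of the paper.

\begin{lemma}\label{l:main}
Under (\ref{V}) there is a number $\mu_V$ with $|\mu_V|=e^{-(\mathcal E_Q+o(1))/W}$ such that
\begin{equation}\label{lower}
|Z_V|\ge cW^{-d/2}|\mu_V|^N .
\end{equation}
Moreover, for every $S\subset\{1,\dots,N\}$ and all bounded functions $h_j=h_j(y_{j-1},y_j)$, with $h_1=h_1(y_1)$,
\begin{equation}\label{upper}
\Big|\int\prod_{j\in S}h_j\,d\nu_V\Big|\le C^{|S|+1}\,W^{-d/2}|\mu_V|^N\prod_{j\in S}\sup|h_j| .
\end{equation}
\end{lemma}
\begin{proof}
\textbf{Step 1. Comparison of the weights.} For any $k$ and any $y_1,\dots,y_k$, put $t=\sum_{j\le k}|y_j|^2$. By (\ref{V}),
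\begin{equation}\label{point}
\Big|\prod_{j\le k}e^{-V(y_j)}-\prod_{j\le k}e^{-Q(y_j)}\Big|\le C\delta\,te^{-2ct}\le C\delta e^{-ct}.
\end{equation}
Hence, for $T=K_V/\mu_Q$ and $T_0=K_Q/\mu_Q$,
\begin{equation}\label{TT}
\|T^k-T_0^k\|\le C\delta|\mu_Q|^{-k}\le C\delta e^{Ck/W}.
\end{equation}

\textbf{Step 2. Powers of $K_V$.} Lemma \ref{l:gauss} implies $T_0P_Q=P_QT_0=P_Q$. Fix a constant $L$ so large that $B=T_0^n-P_Q$ has norm at most $1/4$ for $n=\lceil LW\rceil$. On the circle $|z-1|=1/2$ the resolvent
\[
(z-T_0^n)^{-1}=(z-1)^{-1}P_Q+(z-B)^{-1}(1-P_Q)
\]
is bounded by $C$, and $T^n=T_0^n+O(\delta)$ by (\ref{TT}). Therefore the Riesz projection satisfies
\[
P=\frac1{2\pi i}\oint_{|z-1|=1/2}(z-T^n)^{-1}dz=P_Q+O(\delta).
\]
So $P$ has rank one. It commutes with $T$, and thus $TP=\kappa P$ for a number $\kappa$. For $k\le n$ we have
\[
\kappa^kP=T^kP=T_0^kP_Q+O(\delta)=P+O(\delta),
\]
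which gives $\kappa^k=1+O(\delta)$. Hence $\mu_V=\kappa\mu_Q$ has the stated modulus. Also $T^n(1-P)=B+O(\delta)$, so $\|\kappa^{-n}T^n(1-P)\|\le1/2$. Dividing $k$ by $n$ with remainder, we obtain for all $k\ge0$
\begin{equation}\label{power}
\|\mu_V^{-k}K_V^k-P\|\le C2^{-k/n},\qquad \|K_V^k\|\le C|\mu_V|^k .
\end{equation}
It follows that
\begin{equation}\label{unif}
\sup_{k\ge0}\|\mu_V^{-k}K_V^k-\mu_Q^{-k}K_Q^k\|=o(1).
\end{equation}
Indeed, fix $l$. For $k\le ln$ the norm is $o(1)$ by (\ref{TT}) and $\kappa^k=1+o(1)$. For $k>ln$ it is at most $C\delta+Ce^{-cl}$ by (\ref{power}) and Lemma \ref{l:gauss}. Now let $l\to\infty$.

\textbf{Step 3. The first block.} Let $m=\lfloor W\rfloor\le N$. By the inequality between the geometric and arithmetic means,
\begin{equation}\label{first}
\int e^{-c\sum_{j\le m}|y_j|^2}dG_d\le\frac1m\sum_{j\le m}\int e^{-cm|y_j|^2}dG_d\le CW^{-d/2}.
\end{equation}
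Consider the functional $\ell_V(f)=\int K_V^mf\,dy$ on $L^\infty$. By (\ref{first}) and (\ref{point}), $\|\ell_V\|\le CW^{-d/2}$ and $\|\ell_V-\ell_Q\|\le C\delta W^{-d/2}$. Since $Z_V=\ell_V(K_V^{N-m}1)$, (\ref{unif}) gives
\[
\mu_V^{m-N}Z_V=\mu_Q^{m-N}Z_Q+o(W^{-d/2}).
\]
Both $|\mu_V|^m$ and $|\mu_Q|^m$ lie between $c$ and $1$, so (\ref{lower}) follows from Lemma \ref{l:gauss}.

To prove (\ref{upper}), put $h_j=1$ for $j\notin S$, including $j=N+1$. Let $K_{(j)}$ have the kernel $K_V(y,\tilde y)h_j(y,\tilde y)$. The integral in (\ref{upper}) equals
\[
\int h_1\,K_{(2)}\cdots K_{(N+1)}1\,dy .
\]
We bound $h_1$ and the first $m$ operators in absolute value, using (\ref{first}). Among the other $N-m$ operators, at most $|S|$ have $j\in S$, and $\|K_{(j)}\|\le\sup|h_j|$. The rest form at most $|S|+1$ powers of $K_V$, of total exponent at least $N-m-|S|$. Applying (\ref{power}) to each power, we get (\ref{upper}).
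\end{proof}

\subsection{Integration over the sphere}
Write $X=\frac{a+b}2I+RU$, where $R=\frac{a-b}2$ and $U\in\mathbb S$. These are polar coordinates for the traceless part of $X$, so $dX=8\pi R^2\,da\,db\,dU$ and
\begin{equation}\label{dist}
|X-\tilde X|^2=(a-\tilde a)^2+(b-\tilde b)^2+4R\tilde R\,(1-U\cdot\tilde U).
\end{equation}
Put $\beta_j=2W^2R_{j-1}R_j$ and $\Theta_\beta(U,\tilde U)=2\beta e^{-\beta(1-U\cdot\tilde U)}$. Then
\[
g_4(X_j-X_{j-1})\,dX_j=\frac{R_j}{R_{j-1}}\,g_2(a_j-a_{j-1},b_j-b_{j-1})\,\Theta_{\beta_j}(U_{j-1},U_j)\,da_j\,db_j\,dU_j .
\]
The ratios telescope, and therefore
\begin{equation}\label{polar}
dG_4=8\pi R_1R_N\,dG_2\prod_{j=2}^N\Theta_{\beta_j}(U_{j-1},U_j)\prod_{j=1}^NdU_j,
\end{equation}
where $dG_2$ refers to the path $(a_j,b_j)$, with $a_j>b_j$.

Let $\mathcal P\subset L^2(\mathbb S)$ be the finite-dimensional space of polynomials of degree at most $p$. It is spanned by the spherical harmonics of degree $l\le p$. By the Funk--Hecke formula, the operator with kernel $\Theta_\beta$ multiplies the harmonics of degree $l$ by
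\[
\int_{-1}^1\beta e^{-\beta(1-t)}\mathsf P_l(t)\,dt,
\]
where $\mathsf P_l$ is the Legendre polynomial. Since $|\mathsf P_l(t)-1|\le C(1-t)$ for $l\le p$, this number is $1+O(1/\beta)$. Thus $\Theta_\beta$ does not raise the degree of a polynomial, and
\begin{equation}\label{theta}
\|\Theta_\beta-I\|_{\mathcal P\to\mathcal P}\le C/\beta,\qquad\beta\ge1 .
\end{equation}

\section{Proof of the main theorem}

We prove Proposition \ref{p:mom} in Sections 5.1--5.3. Write $A=\prod_jA_j(X_j)$, where the $A_j$ are monomials whose degrees add up to $p$. At most $p$ of them differ from $1$. Let $\Omega_0$, $\Omega_+$, $\Omega_-$ be the sets of paths for which all the pairs $(a_j,b_j)$ are within distance $\delta$ of $(r,-r)$, $(r,r)$, $(-r,-r)$, respectively. Accordingly,
\[
\Sigma[A]=\Sigma_0+\Sigma_++\Sigma_-+\Sigma_c,
\]
where $\Sigma_c$ is the integral over the remaining paths.

\subsection{The remainder $\Sigma_c$}
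Let $\varrho(X)^2=(|a|-r)^2+(|b|-r)^2$. Then $\varrho$ is the distance from $(a,b)$ to the three points above. It is $1$-Lipschitz by (\ref{dist}), and $|X|\le\varrho(X)+2$. Lemma \ref{l:saddle} gives $|w|\le e^{-c\varrho^2}$, and so, with a smaller $c$,
\[
|A|\prod_j|w(X_j)|\le C\prod_je^{-c\varrho(X_j)^2}.
\]
The three points are at least $2r>3\delta$ apart, so every regular path lies in $\Omega_0\cup\Omega_+\cup\Omega_-$. By Lemma \ref{l:loc},
\begin{equation}\label{Sc}
|\Sigma_c|\le Ce^{-c\sqrt N}.
\end{equation}

\subsection{The main term $\Sigma_0$}
Put $(a,b)=(r,-r)+y$ and $Q(y)=\gamma_+(y^{(1)})^2+\gamma_-(y^{(2)})^2$. By Lemma \ref{l:saddle}, for $|y|\le\delta$ we have $w=e^{-V(y)}$ with $V=Q+O(|y|^3)$. Set $V=Q$ for $|y|>\delta$. Then (\ref{V}) holds with $d=2$. By (\ref{lower}) and (\ref{delta}), $|Z_V|\ge cN^{-1}e^{-C\delta^2\sqrt N}$. Hence, for every fixed $c>0$,
\begin{equation}\label{negl}
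e^{-c\sqrt N}=O(\delta|Z_V|).
\end{equation}

We integrate over the $U_j$ first. For fixed $y_j$, regard $A_j$ as an operator of multiplication by a polynomial in $U$. Let $\Pi$ be the orthogonal projection onto $\mathcal P$, and define operators on $\mathcal P$ by
\[
M_1=\frac{R_1}r\,\Pi A_1,\qquad M_j=\Theta_{\beta_j}\Pi A_j\quad(1<j<N),\qquad M_N=\frac{R_N}r\,\Theta_{\beta_N}\Pi A_N .
\]
When these operators are applied in turn to the function $1$, the degree never exceeds $p$, so the projections have no effect. Thus (\ref{polar}) gives
\[
\Sigma_0=8\pi r^2\int_{\max|y_j|\le\delta}(M_1\cdots M_N1,1)\,d\nu_V .
\]
Let $M_j^0=\Pi A_j(rU)$. These operators do not depend on the path, have norm at most $1$, and satisfy
\[
(M_1^0\cdots M_N^01,1)=\int_{\mathbb S}A(rU,\dots,rU)\,dU .
\]
Define $E_j=M_j-M_j^0$ if $|y_{j-1}|,|y_j|\le\delta$, and $E_j=0$ otherwise. (For $j=1$ only $y_1$ is involved.) Put $\varepsilon_j=\sup\|E_j\|$. Since $R_j=r+O(\delta)$, (\ref{theta}) gives $\varepsilon_j\le CW^{-2}$ if $1<j<N$ and $A_j=1$. For the other indices, at most $p+2$ in number, $\varepsilon_j\le C\delta$. Therefore
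\begin{equation}\label{eps}
\sum_j\varepsilon_j\le C(N/W^2+\delta)\le C\delta .
\end{equation}
In particular, the function $\Psi=\big((M_1^0+E_1)\cdots(M_N^0+E_N)1,1\big)$ is bounded by $C$ on all paths. Lemma \ref{l:loc} with $\varrho(y)=|y|$ allows us to remove the restriction on the path:
\[
\Sigma_0=8\pi r^2\int\Psi\,d\nu_V+O(e^{-c\sqrt N}).
\]

Expand $\Psi$ as a sum over the set $S$ of places where $E_j$ is chosen, and write each $E_j$ through its entries in an orthonormal basis of $\mathcal P$. The term with a given $S$ becomes a sum of $(\dim\mathcal P)^{2|S|}$ products $\prod_{j\in S}h_j$. Each has a constant coefficient of modulus at most $1$, and $|h_j|\le\varepsilon_j$. By (\ref{lower}), (\ref{upper}) and (\ref{eps}), the terms with $S\ne\emptyset$ contribute at most
\[
C|Z_V|\Big(\prod_j(1+C\varepsilon_j)-1\Big)\le C\delta|Z_V| .
\]
Together with (\ref{negl}), this gives
\begin{equation}\label{S0}
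\Sigma_0=8\pi r^2Z_V\Big(\int_{\mathbb S}A(rU,\dots,rU)\,dU+O(\delta)\Big).
\end{equation}

\subsection{The terms $\Sigma_+$ and $\Sigma_-$}
Put $X=\pm rI+Y$, so that $\Omega_\pm=\{\max|Y_j|\le\delta\}$, and let $Q_\pm(Y)=\gamma_\pm|Y|^2$. Lemma \ref{l:saddle}, applied to both eigenvalues, gives $w=\omega(\pm r)^2e^{-V_\pm(Y)}$ for $|Y|\le\delta$, with $V_\pm=Q_\pm+O(|Y|^3)$. Set $V_\pm=Q_\pm$ for $|Y|>\delta$. Then (\ref{V}) holds with $d=4$.

For the at most $p$ indices with $A_j\ne1$, put $h_j=A_j\mathbf 1_{|Y_j|\le\delta}$. We remove the restriction on the path by Lemma \ref{l:loc} and apply (\ref{upper}):
\[
|\Sigma_\pm|\le CW^{-2}|\mu_{V_\pm}|^N+Ce^{-c\sqrt N}.
\]
Since $\gamma_-=\overline{\gamma_+}$, we have $\mathcal E_{Q_\pm}=2\mathcal E_Q$, and so $|\mu_{V_\pm}|\le|\mu_V|$. By (\ref{lower}), the first term is at most $CW^{-1}|Z_V|$. In view of (\ref{Sc}) and (\ref{negl}), we conclude that
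\[
\Sigma_++\Sigma_-+\Sigma_c=O(\delta|Z_V|).
\]
Thus (\ref{S0}) holds with $\Sigma[A]$ in place of $\Sigma_0$. Dividing by the same formula for $A=1$, we obtain Proposition \ref{p:mom}. \qed

\subsection{From the moments to the sine kernel}
Differentiate (\ref{repr}) at $s_1=s_2=0$. Every derivative of the prefactor is $O(1/N)$, and the moments of $\overline X_{11},\overline X_{22}$ are averages of the moments in Proposition \ref{p:mom}. Hence, for fixed $k,l\ge0$ and uniformly in $\lambda\in\mathcal I$,
\begin{equation}\label{der}
\frac{\E\{q^{(k)}(\lambda)\,q^{(l)}(\lambda)\}}{N^{k+l}\|q(\lambda)\|^2}=\frac12\int_{-1}^1(-irt)^k(irt)^l\,dt+O(\delta).
\end{equation}
The case $k=1$, $l=0$ says that $\frac d{d\lambda}\log\|q(\lambda)\|=O(N\delta)$. The case $k=l=p$ bounds $\|q^{(p)}(\lambda)\|$. Since $|x_2-x_1|\le C/N$ and $r\le1$, we get, uniformly for $x$ between $x_1$ and $x_2$,
\begin{equation}\label{norms}
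\|q(x)\|=(1+o(1))\|q(x_1)\|,\qquad \|q^{(p)}(x)\|\le(1+o(1))N^p\|q(x_1)\| .
\end{equation}

Let $h=N(x_2-x_1)=(\xi_2-\xi_1)/\rho(\lambda_0)$. By Taylor's formula, for some $x$ between $x_1$ and $x_2$,
\[
\frac{\E\{q(x_1)q(x_2)\}}{\|q(x_1)\|^2}
=\sum_{l<p}\frac{h^l}{l!}\,\frac{\E\{q(x_1)q^{(l)}(x_1)\}}{N^l\|q(x_1)\|^2}
+\frac{h^p}{p!}\,\frac{\E\{q(x_1)q^{(p)}(x)\}}{N^p\|q(x_1)\|^2}.
\]
By the Cauchy--Schwarz inequality and (\ref{norms}), the last term is at most $(1+o(1))|h|^p/p!$ in modulus. The other terms are given by (\ref{der}) at $\lambda=x_1$, where $rh=\pi(\xi_2-\xi_1)+o(1)$. Letting first $N\to\infty$ and then $p\to\infty$, we find, uniformly for bounded $\xi_1,\xi_2$,
\[
\frac{\E\{q(x_1)q(x_2)\}}{\|q(x_1)\|^2}\longrightarrow\frac12\int_{-1}^1e^{i\pi(\xi_2-\xi_1)t}\,dt=\frac{\sin\pi(\xi_1-\xi_2)}{\pi(\xi_1-\xi_2)}.
\]
Finally, $D_2^{-1}F_2(x_1,x_2)=\E\{q(x_1)q(x_2)\}/(\|q(x_1)\|\,\|q(x_2)\|)$, and $\|q(x_2)\|/\|q(x_1)\|\to1$ by (\ref{norms}). Theorem \ref{thm:1} is proved. \qed

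\section{Auxiliary results}

\begin{proof}[Proof of Lemma \ref{l:saddle}]
Let $t=(x^2+\lambda^2/4)^{1/2}$. Using $t\le e^{t-1}$ and $t\le|x|+1$, we get
\[
|\omega(x)|=te^{(1-t^2)/2}\le e^{-(t-1)^2/2},\qquad
|t-1|=\frac{|x^2-r^2|}{t+1}\ge\frac r2\,\big||x|-r\big| .
\]
At $x=\pm r$ we have $t=1$, and $\omega(-x)=\overline{\omega(x)}$. Finally,
\[
(\log\omega)'=\frac{i}{\lambda/2+ix}-x-\frac{i\lambda}2,\qquad(\log\omega)''=\frac1{(\lambda/2+ix)^2}-1 .
\]
Since $(\lambda/2\pm ir)^{-1}=\lambda/2\mp ir$, these derivatives equal $0$ and $-2\gamma_\pm$ at $x=\pm r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:gauss}]
The kernel of $K_Q^k$ and the integral $Z_Q$ factorize over the coordinates, and the operator norm of a kernel on $L^\infty$ is $\sup_x\int|\cdot|\,dy$. So it suffices to take $d=1$ and $Q(y)=\gamma y^2$. Put
\[
\tau=2\,\mathrm{arcsinh}\big(\sqrt{\gamma/2}/W\big),\qquad s=W^2\sinh\tau,\qquad\mu_Q=e^{-\tau/2}.
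\]
Then $\cosh\tau=1+\gamma/W^2$ and $s^2-\gamma^2=2\gamma W^2$. Both $W\tau$ and $s/W$ equal $\sqrt{2\gamma}+O(W^{-2})$, and $\Re\sqrt{2\gamma}\ge c$. This gives the stated value of $|\mu_Q|$.

With $z=e^{-k\tau}$ and $k\ge1$ we have
\begin{multline}\label{mehler}
\mu_Q^{-k}K_Q^k(x,y)=\Big(\frac s{\pi(1-z^2)}\Big)^{1/2}\\
\times\exp\Big\{-\frac\gamma2(x^2-y^2)-\frac s2\cdot\frac{(1+z^2)(x^2+y^2)-4zxy}{1-z^2}\Big\}.
\end{multline}
For $k=1$ this is the definition of $K_Q$, rewritten. For $\gamma>0$ the right side is Mehler's kernel $\sum_{l\ge0}z^l\psi_l(x)\psi_l(y)$ conjugated by $e^{-\gamma x^2/2}$, where $\psi_l$ are the orthonormal Hermite functions with $\psi_0\propto e^{-sx^2/2}$. Composition of two such kernels multiplies their parameters $z$, which proves (\ref{mehler}) for all $k$. Both sides are analytic in $\Re\gamma>0$, so the formula holds there too.

Let $P_Q$ be the operator whose kernel is the right side of (\ref{mehler}) at $z=0$. It has rank one, trace one, and norm at most $C$. If $|z|$ is below a small constant, the $z$-derivative of the right side is bounded by $CW^{1/2}e^{-cW(x^2+y^2)}$. Hence
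\[
\|\mu_Q^{-k}K_Q^k-P_Q\|\le C|z|\le Ce^{-ck/W}.
\]
For the other values of $k$ we have $k\le CW$, and the same bound follows from $\|K_Q\|\le1$.

Finally, integrate (\ref{mehler}) with $k=N$ over $x$ and $y$. The exponent is $-\frac12$ times a quadratic form with determinant $s^2-\gamma^2=2\gamma W^2$. Since $|z|\le1$,
\[
|\mu_Q^{-N}Z_Q|^2=\Big|\frac{2\pi s}{\gamma W^2(1-z^2)}\Big|\ge\frac cW .\qedhere
\]
\end{proof}

\end{document}
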